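\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}

\title[almost periodic solutions]{Almost periodic solutions for the derivative nonlinear Schr\"odinger equation by continuous averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the derivative nonlinear Schr\"odinger equation
$$\ii\partial_tu+\partial_{xx}u-V\ast u+\ii|u|^2\partial_xu=0$$
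on the circle. Wu and Yuan constructed full dimensional invariant tori for a set of potentials $V$ of positive measure. We give a short, self-contained proof, which covers almost all potentials and allows prescribed, exponentially decaying actions. One explicit Hamiltonian flow removes the loss of derivative, and a KAM iteration with constant coefficients does the rest.
\end{abstract}
\maketitle

\section{Introduction}

A solution of a linear dispersive equation on the circle is a superposition of rotations, one for each Fourier mode. KAM theory asks which of these motions survive a nonlinear perturbation. Finitely many excited modes lead to quasi-periodic solutions, and infinitely many to almost periodic ones.

\begin{defn}
Let $E$ be a Banach space. A function $\R\to E$ is \emph{quasi-periodic} if it has the form $t\mapsto U(\nu t)$ with $\nu\in\R^n$ and $U:\T^n\to E$ continuous. Uniform limits of such functions are called \emph{almost periodic}.
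\end{defn}

\subsection{Context and background}
The difficulty of a KAM problem depends on the number of derivatives in the nonlinearity. When there are none, finite dimensional tori are well understood; see for example \cite{KP96}. When derivatives are lost, the normal frequencies come to depend on the angles, and the homological equations acquire large variable coefficients. Kuksin \cite{Kuk97} solved such equations when the loss is of lower order than the gaps between the linear frequencies. Liu and Yuan \cite{LY10,LY11} treated the critical case, in which the two orders agree.

The derivative nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
\ii\partial_tu+\partial_{xx}u-V\ast u+\ii|u|^2\partial_xu=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
is critical in this sense. As in \cite{WY26a}, the potential acts on $\phi_j=e^{\ii jx}/\sqrt{2\pi}$ by $V\ast\phi_j=\sigma_j\phi_j$, where
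$$\sigma\in\Sigma:=\prod_{j\in\Z}[0,\jp j^{-1}],\qquad\jp j=\max\{1,|j|\}.$$

\subsection{Statement of the main result}
Let $\PP$ be the product of the uniform probability measures on the factors of $\Sigma$. Fix $a>0$ and $p>3/2$, and put $w_j=\jp j^pe^{a\jp j}$. We identify $u=\sum q_j\phi_j$ with $Q=(q,\bar q)$. The phase space $E$ consists of those $Q$ with $\|Q\|_E^2=2\sum w_j^2|q_j|^2<\infty$, and it carries the symplectic form $\varpi(Q,Q')=\operatorname{Im}\sum\bar q_jq_j'$. The next two notions are due to Bernier and Procesi \cite[Definitions 2.1 and 2.3]{BP26}.

\begin{defn}[Symplectic deformation]\label{def:def}
A homeomorphism $f$ between subsets $X,Y$ of $E$ is a \emph{symplectic deformation} if there is a norm-continuous map $L:X\to\mathcal L(E)$, with invertible and symplectic values, such that for each $Q\in X$
$$\|f(Q')-f(Q)-L(Q)(Q'-Q)\|_E=o(\|Q'-Q\|_E)\qquad\text{as }Q'\to Q\text{ in }X.$$
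\end{defn}

\begin{defn}[Full dimensional torus]
A \emph{full dimensional torus} is the image under a symplectic deformation of
$$T_I=\{Q\in E:|q_j|^2=2I_j\text{ for all }j\in\Z\},\qquad\text{where all }I_j>0\text{ and }\sum w_j^2I_j<\infty.$$
\end{defn}

Wu and Yuan ask only that $L$ and $L^{-1}$ be strongly continuous and locally bounded, which follows from Definition \ref{def:def}. Their theorem \cite[Theorem 1.4]{WY26a} states that \eqref{eq} has a full dimensional invariant torus for every $\sigma$ in a set of positive measure. It is contained in the following result.

\begin{thm}\label{main}
For $b>a$ and $0<\gamma<1$ there is $\eta>0$ with the following property. Let
$$0<\sqrt{2I_j}\le\eta e^{-b|j|}\qquad(j\in\Z).$$
Then there is a Borel set $\Pi\subset\Sigma$ with $\PP(\Pi)\ge1-\gamma$ such that, for each $\sigma\in\Pi$, there are a symplectic deformation $f:T_I\to\mathcal T\subset E$ and rationally independent frequencies $(\omega_j^*)_{j\in\Z}$ for which
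$$t\mapsto f(Q(t)),\qquad q_j(t)=e^{-\ii\omega_j^*t}q_j,$$
is a solution of \eqref{eq} in $C^1(\R;E)$ for every $Q\in T_I$. These solutions are almost periodic and not quasi-periodic.

In particular, \eqref{eq} has a full dimensional invariant torus for $\PP$-almost every $\sigma$.
\end{thm}

\subsection{Historical remarks on almost periodic solutions}
Two methods have been developed since Bourgain's work \cite{Bou96}. P\"oschel \cite{Pos02} excites the modes one after another, with extremely small amplitudes, and takes a limit of finite dimensional tori. This route was followed by Geng and Xu \cite{GX13}, and, for NLS without external parameters, by Bernier, Gr\'ebert and Robert \cite{BGR24} and by Bernier and Procesi \cite{BP26}. Bourgain \cite{Bou05} instead treats all modes together in Cartesian coordinates. Biasco, Massetti and Procesi \cite{BMP21} recast his method in terms of majorant norms, and decaying potentials were reached by tree expansions in \cite{CGP23,BCGP24}. All of these papers concern bounded perturbations.

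For \eqref{eq}, Wu and Yuan \cite{WY26a} take P\"oschel's route and carry the unbounded terms through the whole iteration. This requires variable-coefficient homological equations on tori of growing dimension, second order asymptotic expansions of the Hessians, and a separate analysis of the limiting map. We know of no other proof of their theorem. Infinite dimensional tori for other equations with a loss of derivative were obtained recently in \cite{WY26b,Hua26}.

\subsection{Obstacle and strategy}
We remove the loss of derivative before any small divisor appears, and then take Bourgain's route.

\subsubsection{About the loss of derivative}
The gauge transformation \cite{HO92,Her06} removes the term $|u|^2\partial_xu$, but it is not symplectic. A Birkhoff step is symplectic, but a priori it leaves unbounded terms of degree six. We therefore remove the quartic monomials gradually. Let $\Omega$ be the divisor of such a monomial for the frequencies $j^2$. We multiply the monomial by a cutoff $\chi(t\Omega)$ and compensate the change in $t$ by a Hamiltonian flow. The error is one explicit polynomial of degree six. Its coefficients have size $n^2$ at worst, where $n$ is the highest mode involved. One factor $n$ is recovered because the dangerous terms are present only for a time $O(1/n)$, and the other by a symmetry. The only unbounded term that survives is mass times momentum, which commutes with all our Hamiltonians.

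Normalizing along a continuous family is the idea of Treschev's continuous averaging \cite{Tre02} and of the flow equations of G\l azek--Wilson \cite{GW93} and Wegner \cite{Weg94}. Building a gauge one frequency scale at a time goes back to Tao \cite{Tao01}. The plan of regularizing canonically, up to conserved quantities, before starting KAM is that of \cite{BGR24}. What we add is the explicit flow of Section \ref{sec:red} and the estimate of its error.

\subsubsection{About the iteration and the frequencies}
After this reduction only constant-coefficient homological equations occur. The weights, Lemma \ref{lem:B} and the bound on the two highest modes in Lemma \ref{lem:meas} come from \cite{Bou05}. The norm and the notion of normal form at $T_I$ come from \cite{BMP21}. Each step solves two consecutive equations, as in Kolmogorov's scheme \cite{Kol54}. The frequency corrections are small and Lipschitz in $\ell^\infty$. This suffices for the measure estimate even though the sides of $\Sigma$ shrink, so no asymptotic expansion is needed.

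\subsection{Remarks and outlook}
The actions in \cite{WY26a} are chosen during the iteration and decay super-exponentially. Here they are prescribed, and $b$ may be arbitrarily close to $a$. We treat only the cubic nonlinearity in \eqref{eq}, whose form is used in Section \ref{sec:red}. The proof relies on none of the results cited above.

Section \ref{sec:fa} sets up the norms, and Section \ref{sec:red} removes the loss of derivative. Sections \ref{sec:hom} and \ref{sec:it} contain the KAM iteration, Section \ref{sec:meas} the measure estimate, and Section \ref{sec:proof} the proof of Theorem \ref{main}. Constants denoted by $C$ are absolute until Section \ref{sec:proof}, where they may depend on $a,b,p,\gamma$.

\section{Some functional analysis}\label{sec:fa}

Put $N_\omega=\sum\omega_j|q_j|^2$ and $\omega_{0,j}=j^2+\sigma_j$. Equation \eqref{eq} reads $\ii\dot q_j=\partial H/\partial\bar q_j$, with
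$$H=N_{\omega_0}+G,\qquad G=\frac1{8\pi}\sum_{j_1+j_2=j_3+j_4}(j_1+j_2)\,q_{j_1}q_{j_2}\bar q_{j_3}\bar q_{j_4}.$$
We write $X_B=(-\ii\partial_{\bar q}B,\ii\partial_qB)$ and $\{A,B\}=DA\cdot X_B$. The variables $q_j,\bar q_j$ are also denoted by $z_\ell$, $\ell=(j,\pm)$.

\subsection{Formal series}
For a monomial $\m=q^\alpha\bar q^{\alpha'}$ put $k(\m)=\alpha-\alpha'$. Its \emph{mass} is $\sum k_j$, its \emph{momentum} is $\sum jk_j$, and
\begin{equation}\label{diag}
\{N_\omega,\m\}=\ii\,(k(\m)\cdot\omega)\,\m.
\end{equation}
A \emph{Hamiltonian} is a real formal power series without constant term, all of whose monomials have zero mass and momentum. Every Hamiltonian commutes with $M=\sum|q_j|^2$ and $P=\sum j|q_j|^2$.

The coefficients may depend on $\sigma$ in a Borel set $\Pi\subset\Sigma$. They then belong to the Banach algebra of Borel functions with finite norm
$$|g|_\Pi=\sup_\Pi|g|+\sup_{\sigma\ne\sigma'\in\Pi}\frac{|g(\sigma)-g(\sigma')|}{\|\sigma-\sigma'\|_{\ell^\infty}}.$$

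Let $F_\bullet=(F_t)$ be a family of Hamiltonians with only terms of degree at least four, and with coefficients integrable in $t$ on an interval with endpoints $t_0<t_1$. We allow $t_0=-\infty$. Its \emph{flow} is the formal solution $\Phi_t=\id+O(z^3)$ of
$$\Phi_t=\id+\int_{t_0}^tX_{F_\tau}\circ\Phi_\tau\,d\tau.$$
Each monomial in the component $\ell$ of $X_B$ or $\Phi_t$ has the mass and momentum of $z_\ell$. Hence each coefficient of a bracket, a composition or a product of Jacobian matrices is a finite sum, and the usual formal identities follow from the finite dimensional case by truncation. In particular $\Phi_t$ is symplectic, it preserves $M$ and $P$, and
\begin{equation}\label{pull}
X_{B\circ\Phi_t}=(D\Phi_t)^{-1}X_B\circ\Phi_t.
\end{equation}
On a bounded interval, a family $H_t$ with $C^1$ coefficients satisfies
\begin{equation}\label{homot}
H_{t_1}\circ\Phi_{t_1}=H_{t_0}+\int_{t_0}^{t_1}\bigl(\partial_tH_t+\{H_t,F_t\}\bigr)\circ\Phi_t\,dt.
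\end{equation}

\subsection{Majorant norms}
The majorant $\un B$ of a series is obtained by replacing each coefficient by its norm. We write $\un X_B$ for the majorant of $X_B$. For a family we set $\un{B_\bullet}=\int\un{B_t}\,dt$ and $\un X_{B_\bullet}=\int\un X_{B_t}\,dt$. For $s\ge1$ and $\ell=(j,\pm)$ let
$$\rho_\ell(s)=\rho_j(s)=e^{-s\jp j^{1/2}},\qquad\|B\|_s=\sup_\ell\frac{(\partial_{z_\ell}\un B)(\rho(s))}{\rho_\ell(s)}.$$
Thus $\un X_B(\rho(s))\le\|B\|_s\,\rho(s)$ componentwise, and $\|N_\mu\|_s=\sup_j|\mu_j|_\Pi$. If $\|B\|_s<\infty$, then $B$ and $X_B$ converge absolutely for $|z_\ell|\le\rho_\ell(s)$, since $\un B(\rho)\le\|B\|_s\sum\rho_\ell^2$. The same formula defines $\|B_\bullet\|_s$. It is essential in Section \ref{sec:red} that the supremum over $\ell$ is taken \emph{after} the integration in $t$.

Let $n_1\ge n_2\ge\cdots$ be the numbers $\jp j$, where $j$ runs over the indices of $\m$ with multiplicity. Put
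$$\Lambda(\m)=\sum_{i\ge3}n_i^{1/2}\ge\deg\m-2.$$

\begin{lem}\label{lem:B}
List the indices $j_1,j_2,\dots$ of a monomial $\m$ of zero momentum so that $j_1$ is arbitrary and $|j_2|\ge|j_i|$ for $i\ge3$. Then
$$\sum_{i\ge2}\jp{j_i}^{1/2}-\jp{j_1}^{1/2}\ge\frac12\sum_{i\ge3}\jp{j_i}^{1/2}\ge\frac12\Lambda(\m).$$
\end{lem}
\begin{proof}
Use $\jp{j_1}\le\jp{j_2}+\sum_{i\ge3}\jp{j_i}$ and $\sqrt{x+y}\le\sqrt x+y/(2\sqrt x)$ with $x=\jp{j_2}$.
\end{proof}

When $z_\ell$ has index $j_1$, the contribution of $\m$ to $\partial_{z_\ell}\un B(\rho(s))/\rho_\ell(s)$ depends on $s$ through the exponential of $-s$ times the left side above. Therefore
\begin{equation}\label{gain}
\text{replacing $s$ by $s+\delta$ multiplies the contribution of $\m$ by at most }e^{-\delta\Lambda(\m)/2}.
\end{equation}
In particular $\|B\|_s$ decreases in $s$.

\begin{lem}\label{lem:poly}
Let $B_\bullet$ be homogeneous of degree $d\in\{4,6\}$, written as a sum over ordered $d$-tuples $\mathbf j$ with coefficients $B_t(\mathbf j)$. If $\int|B_t(\mathbf j)|\,dt\le Cn_3^2$, then $\|B_\bullet\|_s\le C'e^{-s}$. The same holds for a single Hamiltonian.
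\end{lem}
\begin{proof}
Fix $\ell$, the position of $z_\ell$, and the position of the largest other index. By momentum conservation the remaining $d-2$ indices determine the tuple. Let $\Theta$ be the sum of $\jp j^{1/2}$ over these indices, so that $\Theta\ge2$ and $n_3^2\le\Theta^4$. Lemma \ref{lem:B} gives
$$\|B_\bullet\|_s\le C\sum_{\Z^{d-2}}\Theta^4e^{-s\Theta/2}\le Ce^{1-s}\sum_{\Z^{d-2}}\Theta^4e^{-\Theta/2}.\qedhere$$
\end{proof}

\begin{lem}\label{lem:flow}
Let $0<\delta\le1$ and $\rho=\rho(s+\delta)$.

\emph{(i)} $\|\{A,B\}\|_{s+\delta}\le12\delta^{-1}\|A\|_s\|B\|_s$. One of $A,B$ may be a family.

\emph{(ii)} If $\|F_\bullet\|_s\le\delta/12$, then the flow of $F_\bullet$ satisfies, for all $t$ and every family $B_\bullet$,
$$\un{\Phi_t-\id}\,(\rho)\le2\|F_\bullet\|_s\,\rho,\qquad\Bigl\|\int B_t\circ\Phi_t\,dt\Bigr\|_{s+\delta}\le4\|B_\bullet\|_s.$$
\end{lem}
\begin{proof}
A monomial of degree $d$ satisfies $(1+\delta/2)^{d-1}e^{-\delta\Lambda/2}\le3/2$. By \eqref{gain}, $\un X_B((1+\delta/2)\rho)\le\frac32\|B\|_s\rho$. The components of $r\mapsto\un X_B(r\rho)$ are increasing and convex. So for $r=1+\delta/4$, and for families as well,
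\begin{equation}\label{cauchy}
\un X_B(r\rho)\le2\|B\|_s\,\rho,\qquad D\un X_B(r\rho)\,\rho\le6\delta^{-1}\|B\|_s\,\rho.
\end{equation}
Since $X_{\{A,B\}}=DX_A\,X_B-DX_B\,X_A$, this proves (i).

For (ii), the Picard iterates for $\Phi_t$ become stationary degree by degree. For every $t$ they are majorized, coefficient by coefficient, by the increasing sequence $\Psi^0=\id$, $\Psi^{n+1}=\id+\un X_{F_\bullet}\circ\Psi^n$. By induction, \eqref{cauchy} gives $\Psi^n(\rho)\le(1+2\|F_\bullet\|_s)\rho\le r\rho$. This proves the first bound. Let $\Psi=\lim\Psi^n$. The matrix $U_t=(D\Phi_t)^{-1}$ solves
$$U_t=1-\int_{t_0}^tU_\tau\,(DX_{F_\tau}\circ\Phi_\tau)\,d\tau,$$
so it is majorized by $\sum_{n\ge0}J^n$, where $J=D\un X_{F_\bullet}\circ\Psi$. By \eqref{cauchy}, $J(\rho)\rho\le\rho/2$. Now \eqref{pull} gives
$$\int\un X_{B_t\circ\Phi_t}(\rho)\,dt\le\sum_{n\ge0}J(\rho)^n\,\un X_{B_\bullet}(r\rho)\le4\|B_\bullet\|_s\,\rho.\qedhere$$
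\end{proof}

\section{Elimination of the loss of derivative}\label{sec:red}

Fix a smooth even function $\chi$, supported in $[-1,1]$, with $\chi(0)=1$. For $j_1+j_2=j_3+j_4$ put
$$\Omega=j_1^2+j_2^2-j_3^2-j_4^2=-2(j_3-j_1)(j_3-j_2)=2(j_1-j_3)(j_1-j_4).$$
For $-1\le t\le0$ define the real Hamiltonians
\begin{align*}
G_t&=\frac1{8\pi}\sum(j_1+j_2)\,\chi(t\Omega)\,q_{j_1}q_{j_2}\bar q_{j_3}\bar q_{j_4},\\
F_t&=\frac{\ii}{8\pi}\sum(j_1+j_2)\,\chi'(t\Omega)\,q_{j_1}q_{j_2}\bar q_{j_3}\bar q_{j_4}.
\end{align*}
Then $G_0=G$. Only the terms with $\Omega=0$, that is $\{j_1,j_2\}=\{j_3,j_4\}$, remain at $t=-1$, so
$$G_{-1}=\frac{MP}{2\pi}+G^*,\qquad G^*=-\frac1{4\pi}\sum j|q_j|^4.$$

\begin{prop}\label{prop:red}
The flow $\Phi$ of $F_\bullet$ from $t=-1$ to $t=0$ satisfies
$$H\circ\Phi=N_{\omega_0}+\frac{MP}{2\pi}+R_0.$$
For all sufficiently large $s$ we have $\|F_\bullet\|_s+\|R_0\|_s\le Ce^{-s}$, with $\Pi=\Sigma$.
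\end{prop}
\begin{proof}
By \eqref{diag}, $\partial_tG_t+\{\sum j^2|q_j|^2,F_t\}=0$. Also $\{MP,F_t\}=0$. Applying \eqref{homot} to $H_t=N_{\omega_0}+G_t$ gives the stated identity with
$$R_0=G^*+\int_{-1}^0\bigl(\{N_\sigma+G^*,F_t\}+B_t\bigr)\circ\Phi_t\,dt,\qquad B_t=\{G_t-G_{-1},F_t\}.$$
We have $\|N_\sigma\|_s\le2$, and $G^*$ satisfies the hypothesis of Lemma \ref{lem:poly}. By Lemma \ref{lem:flow} it remains to check that hypothesis for $F_\bullet$ and $B_\bullet$.

\emph{Step 1: high and low indices.} The coefficients of $F_t$ and $B_t$ are $O(n_1^2)$, so we need only consider tuples with $n_1>10n_3$. By momentum conservation, exactly two indices of such a tuple are \emph{high}, of modulus at least $n_1-4n_3>\frac35n_1$. The others are \emph{low}, of modulus at most $n_3$.

Let $j,j'$ be the indices of two factors $q$, or of two factors $\bar q$. Call this pair \emph{mixed} if exactly one of them is high. Then
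\begin{equation}\label{pair}
\begin{aligned}
&|j+j'|\le4n_3&&\text{if the pair is not mixed},\\
&|j+j'|\le2n_1,\quad|j-j'|\ge n_1/2&&\text{if it is mixed}.
\end{aligned}
\end{equation}
When both are high, the first bound is momentum conservation. We also use that for integers $i,j,j'$
\begin{equation}\label{div}
2|(i-j)(i-j')|\ge|j-j'|\qquad\text{unless the left side is zero}.
\end{equation}

\emph{Step 2: the generator.} If $(j_1,j_2)$ is not mixed, the coefficient of $F_t$ is $O(n_3)$. If it is mixed, the coefficient is $O(n_1)$. It vanishes when $\Omega=0$, because $\chi'(0)=0$. Otherwise $|\Omega|\ge n_1/2$ by \eqref{pair} and \eqref{div}, and the coefficient vanishes for $|t|>2/n_1$. In all cases the integral of its modulus is $O(n_3)$.

\emph{Step 3: the error.} In the bracket $B_t$ a quartic monomial $q_iq_{j_1}\bar q_{j_4}\bar q_{j_5}$ is contracted with a quartic monomial $q_{j_2}q_{j_3}\bar q_i\bar q_{j_6}$. Their divisors are $\Omega_1$ and $-\Omega_2$, where
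$$\Omega_1=2(j_1-j_4)(j_1-j_5),\qquad\Omega_2=2(j_6-j_2)(j_6-j_3).$$
Both $G_t-G_{-1}$ and $F_t$ contain only monomials with nonzero divisor. Since $\chi$ is even and $\chi'$ is odd, we obtain
$$B_t=-\frac1{16\pi^2}\sum_{\substack{j_1+j_2+j_3=j_4+j_5+j_6\\\Omega_1\Omega_2\ne0}}c_t(\mathbf j)\,q_{j_1}q_{j_2}q_{j_3}\bar q_{j_4}\bar q_{j_5}\bar q_{j_6},$$
where
$$c_t(\mathbf j)=(j_2+j_3)(j_4+j_5)\,W(t\Omega_1,t\Omega_2),\qquad W(x,y)=\chi(x)\chi'(y)+\chi'(x)\chi(y).$$
The function $W$ is smooth and supported in $[-1,1]^2$, and $W(-y,-x)=-W(x,y)$. By \eqref{div}, $|\Omega_1|\ge|j_4-j_5|$ and $|\Omega_2|\ge|j_2-j_3|$. Hence $c_t(\mathbf j)=0$ for $|t|>2/n_1$ as soon as one of the pairs $(j_2,j_3)$, $(j_4,j_5)$ is mixed. If at most one of them is mixed, \eqref{pair} now gives $\int|c_t(\mathbf j)|\,dt\le Cn_3^2$.

\emph{Step 4: the cancellation.} Suppose both pairs are mixed. Since $c_t$ is symmetric within each pair, it suffices to treat the tuples in which $j_2$ and $j_4$ are high. For these, $\Omega_1\Omega_2\ne0$ means $j_1\ne j_5$ and $j_3\ne j_6$. The involution
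$$\mathbf j\mapsto\mathbf j'=(j_3,j_2,j_1,j_4,j_6,j_5)$$
preserves this set of tuples and does not change the monomial. So we may replace $c_t(\mathbf j)$ by $\frac12(c_t(\mathbf j)+c_t(\mathbf j'))$. Using $j_1+j_2+j_3=j_4+j_5+j_6$, the divisors of $\mathbf j'$ are
$$\Omega_1'=-\Omega_2+\Delta,\qquad\Omega_2'=-\Omega_1+\Delta,\qquad\Delta=2(j_1-j_5)(j_6-j_3),\quad|\Delta|\le8n_3^2.$$
Therefore
$$|W(t\Omega_1,t\Omega_2)+W(t\Omega_1',t\Omega_2')|=|W(t\Omega_1,t\Omega_2)-W(t\Omega_1-t\Delta,t\Omega_2-t\Delta)|\le C|t|n_3^2.$$
The factors in front of $W$ in $c_t(\mathbf j)$ and $c_t(\mathbf j')$ both equal $j_2j_4+O(n_1n_3)$. Both coefficients vanish for $|t|>2/n_1$. Hence
$$\int_{-1}^0|c_t(\mathbf j)+c_t(\mathbf j')|\,dt\le C\int_0^{2/n_1}\bigl(n_1^2n_3^2\,t+n_1n_3\bigr)\,dt\le Cn_3^2.\qedhere$$
\end{proof}

The term $MP$ is invariant under all our flows. We leave it aside until Section \ref{sec:proof}.

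\section{The homological equations}\label{sec:hom}

We consider real frequencies on a Borel set $\Pi\subset\Sigma$ of the form
\begin{equation}\label{freq}
\omega_j=j^2+\sigma_j+\lambda_j(\sigma),\qquad\sup_j|\lambda_j|_\Pi\le\tfrac12.
\end{equation}
Let $\mathcal Z$ be the set of finitely supported $k\in\Z^\Z\setminus\{0\}$ with $\sum k_j=\sum jk_j=0$. For $k\in\mathcal Z$ let $\m_k$ be the monomial of least degree with $k(\m_k)=k$, and put $\Lambda(k)=\Lambda(\m_k)$. Its degree $|k|=\sum|k_j|$ is at least four, so $\Lambda(k)\ge2$ and $|k|\le2\Lambda(k)$. Every monomial with $k(\m)=k$ is a multiple of $\m_k$, so $\Lambda(\m)\ge\Lambda(k)$.

Given $\beta,\delta\in(0,1]$, we assume in this section that on $\Pi$
\begin{equation}\label{dio}
|k\cdot\omega(\sigma)|\ge\beta e^{-\delta\Lambda(k)/8}\qquad\text{for all }k\in\mathcal Z.
\end{equation}
Put $\Gamma=16\delta^{-1}\beta^{-2}$. Let $[B]$ be the part of $B$ with $k(\m)=0$. Define a linear operator $\cK$ by $\cK\m=\ii\m/(k(\m)\cdot\omega)$ if $k(\m)\ne0$, and $\cK\m=0$ otherwise. Then $\cK B$ is a Hamiltonian with only terms of degree at least four.

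\begin{lem}\label{lem:hom}
We have $\{N_\omega,\cK B\}=[B]-B$ and $\|\cK B\|_{s+\delta}\le\Gamma\|B\|_s$.
\end{lem}
\begin{proof}
The identity is \eqref{diag}. With $\Lambda=\Lambda(k)$, the Lipschitz constant of $k\cdot\omega$ is at most $\frac32|k|\le3\Lambda$. Hence
$$|(k\cdot\omega)^{-1}|_\Pi\le\beta^{-1}e^{\delta\Lambda/8}+3\Lambda\beta^{-2}e^{\delta\Lambda/4}\le\Gamma e^{\delta\Lambda/2},$$
and \eqref{gain} applies.
\end{proof}

Fix actions $I_j>0$, independent of $\sigma$. Call a Hamiltonian $Z$ \emph{flat} if $X_Z=0$ on $T_I$ for all $\sigma\in\Pi$.

\begin{lem}\label{lem:flat}
Suppose that $Z$ is flat, that $\|Z\|_s$ and $\|B\|_s$ are finite, and that $\sqrt{2I_j}\le\rho_j(s+3\delta)$ for all $j$. Then $\{Z,\cK\{Z,B\}\}$ is flat.
\end{lem}
\begin{proof}
All series below converge absolutely on $T_I$, by \eqref{cauchy} and Lemmas \ref{lem:flow} and \ref{lem:hom}. Write $q_j=\sqrt{2I_j}e^{\ii\theta_j}$ on $T_I$. The function $\{Z,B\}=-DB\cdot X_Z$ vanishes there. Since $\cK$ acts as a Fourier multiplier in $\theta$, the function $F=\cK\{Z,B\}$ also vanishes on $T_I$.

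Thus $q_j\partial_{q_j}F=\bar q_j\partial_{\bar q_j}F$ on $T_I$. As $q_j\ne0$, this says that the component of $X_F$ in the mode $j$ is a multiple of $\partial_{\theta_j}$. But $\partial_{\theta_j}X_Z=0$ on $T_I$. So both terms of $X_{\{Z,F\}}=DX_Z\,X_F-DX_F\,X_Z$ vanish on $T_I$.
\end{proof}

\section{Iterative lemma}\label{sec:it}

\begin{lem}\label{lem:step}
Assume \eqref{freq} and \eqref{dio} on $\Pi$. Put $s_+=s+6\delta$ and assume $\sqrt{2I_j}\le\rho_j(s_+)$ for all $j$. Let $Z$ be flat with $\|Z\|_s\le1$, and let $\|R\|_s\le\epsilon\le\Gamma^{-5}$. Then there is a Hamiltonian $F$ whose time-one flow $\Phi$ satisfies
$$(N_\omega+Z+R)\circ\Phi=N_{\omega+\mu}+Z_++R_+,$$
where $\mu$ is real, $Z_+$ is flat, and
$$\|F\|_{s_+},\ \sup_j|\mu_j|_\Pi,\ \|Z_+-Z\|_{s_+}\le\Gamma^5\epsilon,\qquad\|R_+\|_{s_+}\le\Gamma^{10}\epsilon^2.$$
\end{lem}
\begin{proof}
Put $F'=\cK R$, $F''=\cK\{Z,F'\}$ and $F=F'+F''$. By Lemma \ref{lem:hom},
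$$S:=R+\{N_\omega+Z,F\}=A+\{Z,F''\},\qquad A:=[R+\{Z,F'\}].$$
Each application of $\cK$ and each bracket raises $s$ by $\delta$ and costs at most a factor $\Gamma\ge16$. Hence
$$\|A\|_{s+2\delta}\le2\Gamma^2\epsilon,\qquad\|F\|_{s+3\delta}\le2\Gamma^3\epsilon\le\delta/12,\qquad\|S\|_{s+4\delta}\le2\Gamma^4\epsilon.$$
Applying \eqref{homot} on $[0,1]$ to $H_t=N_\omega+Z+tR+(1-t)S$ gives
$$(N_\omega+Z+R)\circ\Phi=N_\omega+Z+S+R_+,\qquad R_+=\int_0^1\{tR+(1-t)S,F\}\circ\Phi_t\,dt.$$
By Lemma \ref{lem:flow}, $\|R_+\|_{s_+}\le16\Gamma^8\epsilon^2\le\Gamma^{10}\epsilon^2$.

The series $A$ depends only on the variables $y_j=|q_j|^2$. Let $\mu_j$ be the value of $\partial A/\partial y_j$ at $y=2I$. Since $\partial_{\bar q_j}A=q_j\,\partial A/\partial y_j$, the Hamiltonian $A-N_\mu$ is flat and $|\mu_j|_\Pi\le\|A\|_{s_+}$. By Lemma \ref{lem:flat}, $\{Z,F''\}$ is flat too. So we may take $Z_+=Z+S-N_\mu$.
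\end{proof}

We now choose the parameters of the iteration. Given $0<\gamma<1$, set for $v\ge0$
\begin{gather*}
\delta_v=(v+1)^{-2},\qquad\beta_v=\gamma e^{-(v+1)^7},\qquad\Gamma_v=16\delta_v^{-1}\beta_v^{-2},\\
s_{v+1}=s_v+6\delta_v,\qquad\epsilon_{v+1}=\Gamma_v^{10}\epsilon_v^2.
\end{gather*}
The product $C_\gamma=\prod_v\Gamma_v^{5\cdot2^{-v}}$ converges, and $\epsilon_v\le(C_\gamma\epsilon_0)^{2^v}$. Take $\epsilon_0=(100C_\gamma)^{-1}$. Then
\begin{equation}\label{sum}
\sum_v\Gamma_v^5\epsilon_v=\sum_v\epsilon_{v+1}^{1/2}\le\sum_v100^{-2^v}<\frac1{50}.
\end{equation}
Choose $s_0$ so large that $\|F_\bullet\|_{s_0}+\|R_0\|_{s_0}\le\epsilon_0$ in Proposition \ref{prop:red}. All $s_v$ are less than $s_*=s_0+10$, and $s_*$ depends only on $\gamma$. Assume
\begin{equation}\label{act}
0<\sqrt{2I_j}\le\rho_j(s_*)\qquad(j\in\Z).
\end{equation}

Start from $\Pi_0=\Sigma$, $\omega_0$, $Z_0=0$ and $R_0$. Given $\omega_v,Z_v,R_v$ on $\Pi_v$, let $\Pi_{v+1}$ be the Borel set of those $\sigma\in\Pi_v$ at which $\omega_v$ satisfies \eqref{dio} with $\beta_v,\delta_v$. Apply Lemma \ref{lem:step} on $\Pi_{v+1}$. This gives a generator $F^{(v)}$, its time-one flow $\Phi^{(v)}$, and $\omega_{v+1},Z_{v+1},R_{v+1}$ with $\|R_{v+1}\|_{s_{v+1}}\le\epsilon_{v+1}$. By \eqref{sum}, the hypotheses \eqref{freq}, $\|Z_v\|_{s_v}\le1$ and $\epsilon_v\le\Gamma_v^{-5}$ hold at every step.

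On $\Pi_\infty=\bigcap_v\Pi_v$ the frequencies converge to a limit $\omega_\infty$ satisfying \eqref{freq}. In the norm $\|\cdot\|_{s_*}$ we have $R_v\to0$ and $Z_v\to Z_\infty$, and $Z_\infty$ is flat.

\section{Measure estimate}\label{sec:meas}

\begin{lem}\label{lem:slab}
Assume \eqref{freq}. For every finitely supported $k\in\Z^\Z\setminus\{0\}$, $c\in\R$ and $\theta>0$,
$$\PP\{\sigma\in\Pi:|k\cdot\omega(\sigma)+c|<\theta\}\le4\theta\sum_{j:\,k_j\ne0}\jp j.$$
\end{lem}
\begin{proof}
Let $e_j=\operatorname{sgn}k_j$. If $\sigma$ and $\sigma+te$ lie in $\Pi$, then $|k\cdot(\omega(\sigma+te)-\omega(\sigma))|\ge\frac12|k||t|$ by \eqref{freq}. So the set meets each line $t\mapsto\sigma+te$ in a set of values of $t$ of diameter at most $4\theta$.

Fix the coordinates outside the support of $k$. The others range over a finite dimensional box. Each line enters the box through a face $\{\sigma_j=\mathrm{const}\}$, and there is one such entry face for each $j$ in the support. Its area is $\jp j$ times the volume of the box, and $|e_j|=1$. Fubini's theorem gives the bound.
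\end{proof}

\begin{lem}\label{lem:meas}
Assume \eqref{freq}. The set of $\sigma\in\Pi$ at which \eqref{dio} fails has measure at most $\beta\exp(C\delta^{-3})$.
\end{lem}
\begin{proof}
Suppose that \eqref{dio} fails for $k$ at some $\sigma$, and put $\Lambda=\Lambda(k)$. List the indices $j_1,j_2,\dots$ of $\m_k$ by decreasing modulus, with signs $e_i=+1$ for a factor $q$ and $e_i=-1$ for a factor $\bar q$. Then $\sum e_ij_i=0$ and $|\sum e_ij_i^2|\le1+3\Lambda$. Also $\sum_{i\ge3}\jp{j_i}\le\Lambda^2$. Hence
$$|e_1j_1+e_2j_2|\le\Lambda^2,\qquad|e_1j_1^2+e_2j_2^2|\le2\Lambda^4.$$
If $e_1=e_2$, then $j_1^2\le2\Lambda^4$. If $e_1=-e_2$, then $j_1\ne j_2$ by the minimality of $\m_k$, so $|j_1-j_2|\le\Lambda^2$ and $|j_1+j_2|\le2\Lambda^4$. In both cases $|j_1|\le2\Lambda^4$. By Lemma \ref{lem:slab}, this $k$ excludes a set of measure at most $C\beta\Lambda^4e^{-\delta\Lambda/8}$.

Let $k'$ be the exponent vector of $\m_k$ with the factors $j_1,j_2$ deleted. Then $\Lambda=\sum|k'_j|\jp j^{1/2}$, and each $k'$ arises from at most $C\Lambda^8$ of the vectors $k$ above. The total measure is therefore at most
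$$C\beta\sum_{k'}\Lambda^{12}e^{-\delta\Lambda/8}\le C\beta\delta^{-12}\prod_{j\in\Z}\sum_{n\in\Z}e^{-\delta|n|\jp j^{1/2}/16}.$$
Finally, $\sum_ne^{-|n|x}=1+2/(e^x-1)\le\exp(12x^{-3})$ for $x>0$, and $\sum_j\jp j^{-3/2}<\infty$.
\end{proof}

Applying this lemma at each step of the iteration, we get
\begin{equation}\label{total}
\PP(\Sigma\setminus\Pi_\infty)\le\gamma\sum_{v\ge0}e^{C(v+1)^6-(v+1)^7}=C_1\gamma,
\end{equation}
where $C_1$ is an absolute constant.

\section{Proof of the main theorem}\label{sec:proof}

We run the iteration with $\gamma/(1+C_1)$ in place of $\gamma$, so that $\PP(\Pi_\infty)\ge1-\gamma$ by \eqref{total}. Condition \eqref{act} holds when $\eta$ is small. On $T_I$ the mass and momentum take constant values $M_I$ and $P_I$, which do not depend on $\sigma$. Put
$$\omega_j^*=\omega_{\infty,j}+\frac{jM_I+P_I}{2\pi}.$$
By Lemma \ref{lem:slab} with $\theta\to0$, each of the countably many relations $k\cdot\omega^*=0$, $k\ne0$, holds only on a null set. Let $\Pi$ be $\Pi_\infty$ with these null sets removed. From now on $\sigma\in\Pi$ is fixed.

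\subsection{Convergence}
Extend the family $F_\bullet$ of Section \ref{sec:red} to $(-\infty,0]$ by setting $F_t=F^{(v)}$ for $-v-2\le t<-v-1$. By \eqref{sum}, the extended family satisfies $\|F_\bullet\|_{s_*}\le\epsilon_0+\frac1{50}\le\frac1{12}$. Let $f=\id+Y$ be its flow from $-\infty$ to $0$. Lemma \ref{lem:flow} with $\delta=1$ gives
\begin{equation}\label{Y}
\un Y(\rho)\le\rho,\qquad\rho:=\rho(s_*+1).
\end{equation}
The flow from $-v-2$ to $0$ is $\Phi\circ\Phi^{(0)}\circ\cdots\circ\Phi^{(v)}$. It transforms $H$ into $N_{\omega_{v+1}}+MP/2\pi+Z_{v+1}+R_{v+1}$. Each coefficient of $f$ is a finite sum of absolutely convergent iterated integrals, so these flows converge to $f$ coefficient by coefficient. Thus $f$ is formally symplectic, and
\begin{equation}\label{conj}
H\circ f=H_*:=N_{\omega_\infty}+\frac{MP}{2\pi}+Z_\infty,\qquad X_H\circ f=Df\,X_{H_*}
\end{equation}
as formal series.

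\subsection{Symplectic deformation and full dimension}
Let $b'=(a+b)/2$ and $|Q|_*=\sup_j|q_j|e^{b'|j|}/\rho_j$. Consider the compact convex set
$$\mathcal D=\{Q\in E:|q_j|^2\le2I_j\text{ for all }j\}\supset T_I.$$
Since $b>b'$, we have $\kappa:=\sup_{\mathcal D}|Q|_*\le C\eta$, and we may assume $\kappa\le\frac12$. Moreover $\sqrt{I_j}e^{b'|j|}/\rho_j\to0$ as $|j|\to\infty$, so convergence in $E$ within $\mathcal D$ implies convergence in $|\cdot|_*$.

Let $Y_j$ be the component $(j,+)$ of $Y$; the component $(j,-)$ is its conjugate. Each monomial $\m$ of $Y_j$ has degree $d\ge3$ and momentum $j$, so the moduli of its indices add up to at least $|j|$. By \eqref{Y}, the majorant of $Y_j$ is therefore at most $e^{-b'|j|}$ on $\mathcal D$. Likewise, the derivative of $\m$ with respect to $z_{(i,\pm)}$ is at most $d$ times a monomial $\m'$ of degree $d-1$ and momentum $j\mp i$. For $Q,Q'\in\mathcal D$,
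$$|\m'(Q)-\m'(Q')|\le(d-1)\kappa^{d-2}\,|Q-Q'|_*\,e^{-b'|j\mp i|}\,\m(\rho)/\rho_i.$$
We have $d(d-1)\kappa^{d-2}\le6\kappa$ and $\rho_j/\rho_i\le1/\rho_{j\mp i}$. Summing over $\m$ and using \eqref{Y}, we get
\begin{equation}\label{entry}
\Bigl|\frac{\partial Y_j}{\partial z_{(i,\pm)}}(Q)-\frac{\partial Y_j}{\partial z_{(i,\pm)}}(Q')\Bigr|\le6\kappa\,|Q-Q'|_*\,\frac{e^{-b'|j\mp i|}}{\rho_{j\mp i}}.
\end{equation}
The same bound holds for the majorant series.

Put $L(Q)=1+DY(Q)$. Since $w_j\le2^pw_iw_{j\mp i}$ and $\sum_nw_ne^{-b'|n|}/\rho_n<\infty$, Young's convolution inequality gives
$$\|L(Q)-L(Q')\|_{\mathcal L(E)}\le C\kappa\,|Q-Q'|_*\qquad(Q,Q'\in\mathcal D).$$
Hence $L$ is norm-continuous on $\mathcal D$. As $L(0)=1$, we have $\|L(Q)-1\|_{\mathcal L(E)}\le C\kappa^2\le\frac12$ once $\eta$ is small. This fixes $\eta$, and $L(Q)$ is invertible. By convexity of $\mathcal D$,
\begin{equation}\label{mvt}
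f(Q')-f(Q)=\int_0^1L\bigl(Q+t(Q'-Q)\bigr)(Q'-Q)\,dt.
\end{equation}
So $f:\mathcal D\to E$ is bi-Lipschitz onto its image, and it satisfies the remainder estimate of Definition \ref{def:def}.

By \eqref{entry} with $Q'=0$, the formal identity expressing that $f$ is symplectic converges absolutely on $\mathcal D$, entry by entry. Thus $\varpi(L(Q)h,L(Q)h')=\varpi(h,h')$ for finitely supported $h,h'$, and by continuity for all $h,h'\in E$. We conclude that $f:T_I\to\mathcal T:=f(T_I)$ is a symplectic deformation, so $\mathcal T$ is a full dimensional torus.

\subsection{Almost periodic dynamics}
On $T_I$ the majorant of $f$ decays exponentially in $j$, the majorant of $Df$ satisfies \eqref{entry}, and the majorant of $X_{H_*}$ is a bounded sequence. So each component of the second identity in \eqref{conj} converges absolutely on $T_I$ and holds there. Since $Z_\infty$ is flat, $X_{H_*}$ is given on $T_I$ by $\dot q_j=-\ii\omega_j^*q_j$. Its orbits $Q(t)$ are $C^1$ in $E$, because $|\omega_j^*|\le C\jp j^2$ and $b>a$. By \eqref{mvt}, $f(Q(t))$ is also $C^1$ in $E$, and
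$$\frac d{dt}f(Q(t))=L(Q(t))\,X_{H_*}(Q(t))=X_H\bigl(f(Q(t))\bigr).$$
Hence $f(Q(t))$ solves \eqref{eq}, and $\mathcal T$ is invariant.

Deleting the modes $|j|>n$ from $Q(t)$ gives quasi-periodic curves in $\mathcal D$ that converge uniformly to $Q(t)$. Since $f$ is Lipschitz, $f(Q(t))$ is almost periodic.

Suppose that $f(Q(t))=U(\nu t)$ with $U:\T^n\to E$ continuous. Passing to a subtorus, we may assume that the line $\nu t$ is dense, so that $U$ takes values in $\mathcal T$. Composing with $f^{-1}$ shows that each $e^{-\ii\omega_j^*t}$ is a uniform limit of trigonometric polynomials with frequencies in $\Z\nu_1+\dots+\Z\nu_n$. Taking the mean value against $e^{\ii\omega_j^*t}$ shows that $\omega_j^*$ lies in this group for every $j$. This contradicts the rational independence of the $\omega_j^*$, so the solution is not quasi-periodic.

Finally, choose admissible actions for each $\gamma=1/n$, $n\ge2$. The union of the corresponding sets $\Pi$ has full measure. This proves Theorem \ref{main}.\qed

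\end{document}
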